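\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\ed}{\mathsf{ED}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Tight Pass--Space Tradeoffs for Asymmetric Streaming\\ Edit Distance and Longest Common Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact computation of \emph{edit distance} ($\ed$) and \emph{longest common subsequence} ($\lcs$) when one string is streamed and the other is available by random access. For this asymmetric model, Li and Zheng proved that deciding $\ed(x,y)\ge k$ in $R$ passes takes space $\Omega(\min(k,|\Sigma|)/R)$. This bound is constant for a fixed alphabet $\Sigma$, and no algorithm was known to match its dependence on $R$.

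Our first contribution removes the alphabet from the bound. Already for binary strings of length $n$, a randomized algorithm that decides $\ed(x,y)\ge k$, or $\lcs(x,y)\ge k$, needs space $\Omega(\min(k,n-k)/R)$.

Our second contribution shows that the factor $1/R$ is the right one. We give a deterministic $R$-pass algorithm that computes $\ed(x,y)$, or $n-\lcs(x,y)$, exactly up to a threshold $k$ in space $\tilde O(k/R+k^{3/4})$. Thus for $k\le n/2$ and all $R\le k^{1/4}$, the deterministic and randomized space complexities are both $k/R$ up to $\polylog(n)$ factors.
\end{abstract}

\section{Introduction}
The edit distance $\ed(x,y)$ counts the insertions, deletions and substitutions needed to turn a string $x$ into a string $y$, and $\lcs(x,y)$ is the largest length of a subsequence shared by the two. Both are routinely evaluated on very long strings over small alphabets, such as genomes and text. On such inputs even the linear memory of the textbook dynamic program can be too much.

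Saks and Seshadhri \cite{SS13} proposed the \emph{asymmetric streaming model} for this situation. An algorithm reads $x$ from left to right, in one or several passes, and may query $y$ freely. Only its working memory is charged. Approximation is possible here with little space: one pass and $\tilde O_\eps(\sqrt n)$ bits give a $1+\eps$ approximation of both measures, and $\tilde O(n^{c})$ bits give a constant factor approximation of $\ed$ for any fixed $c>0$ \cite{CFH21}.

Li and Zheng \cite{LZ21} began the study of lower bounds in this model. Their main theorem says that, for $n$ at least a constant times $k$, a randomized $R$-pass algorithm for deciding $\ed(x,y)\ge k$ needs space $\Omega(\min(k,|\Sigma|)/R)$. They proved the same bound for $\lcs$, and an $\Omega(n/R)$ bound for \emph{deterministic} computation of binary $\lcs$. Since Hamming distance takes only $O(\log n)$ bits in this model, their theorem separates it exponentially from edit distance, provided the alphabet is large.

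Two questions remain about this theorem. Is the problem easier over a small alphabet? And can $R$ passes really save a factor of $R$ in space? The second question is not settled by communication complexity, since a streaming algorithm, unlike a party in a protocol, cannot remember the earlier rounds. We answer the first question completely, and the second for polynomially many passes.

\subparagraph*{Related work.}
For longest increasing subsequence, Kiyomi et al.\ \cite{KOO20} achieve space $\tilde O(n/R)$ with $R\le\sqrt n$ sequential scans. They use the fact that the piles of patience sorting have total size $n$, which has no analogue for general strings. With random access to both strings, $\lcs$ can be computed in polynomial time and space $n/2^{\Omega(\sqrt{\log n})}$ \cite{KHO21}. Janczewski and Starikovskaya \cite{JS26} study pattern matching in the asymmetric model. For recent progress on the running time of approximation algorithms, see \cite{MR26,Gor26}.

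\subsection{Our Contribution}
Our first result holds over every alphabet with at least two symbols.

\begin{theorem}\label{thm:ed}
Let $\min(k,n-k)\ge30$. In the asymmetric streaming model, every $R$-pass randomized algorithm that decides whether $\ed(x,y)\ge k$ for $x,y\in\{0,1\}^n$, with error at most $1/3$, uses space $\Omega(\min(k,n-k)/R)$. This is true even for one fixed string $y$ with four runs.
\end{theorem}

\begin{theorem}\label{thm:lcs}
The same space bound holds for deciding whether $\lcs(x,y)\ge k$ for $x,y\in\{0,1\}^n$.
\end{theorem}

The term $n-k$ in Theorem~\ref{thm:ed} is needed. Binary strings at distance at least $k$ agree in at most $n-k$ positions, and these positions determine $x$ from $y$.

A $1+\eps$ approximation decides every threshold $k\le1/\eps$. We therefore get the following bounds, which \cite{LZ21} proved for $|\Sigma|\ge n$ and $|\Sigma|\ge1/\eps$ respectively.

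\begin{corollary}
For binary strings, randomized $R$-pass algorithms need space $\Omega(n/R)$ to compute $\ed$ or $\lcs$ exactly, and space $\Omega(\min(1/\eps,n)/R)$ to approximate them within $1+\eps$.
\end{corollary}

We then turn to upper bounds, which take most of the paper. Throughout, a symbol fits in $O(\log n)$ bits and $\tilde O$ hides $\polylog(n)$ factors.

\begin{theorem}\label{thm:alg}
Let $d$ denote either $\ed(x,y)$ or $n-\lcs(x,y)$, where $x,y\in\Sigma^n$. For all $1\le k\le n$ and $R\ge1$, a deterministic $R$-pass algorithm in the asymmetric streaming model computes $\min(d,k+1)$ in space $\tilde O(k/R+k^{3/4})$. It runs in time $n^{O(\log n)}$, and in polynomial time if $k=\Omega(n)$.
\end{theorem}

Together with the standard one-pass algorithm (Lemma~\ref{lem:onepass}), this determines the complexity of the problem in Li and Zheng's theorem.

\begin{corollary}
Let $|\Sigma|\ge2$ and $\log n\le k\le n/2$. The $R$-pass space complexity of deciding $\ed(x,y)\ge k$, deterministic or randomized, is $\Theta(k)$ for constant $R$ and $\tilde\Theta(k/R)$ for all $R\le k^{1/4}$. The same holds for deciding $\lcs(x,y)\ge n-k$.
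\end{corollary}

\subsection{Overview of our Techniques}
\subsubsection{Lower Bounds}
We combine two ideas that appear separately in \cite{LZ21}: a balanced encoding of set disjointness, and a fixed string of the form $0^*1^*0^*$. Aligning a longer string with such a string amounts to sliding a window along it. We arrange that the window loses Alice's bits as it gains Bob's, and that it is cheapest exactly at a common element of their sets. For edit distance the lengths must then be made equal without letting substitutions erase this effect. We show that a single extra run does so.

\subsubsection{Improved Algorithms}
As in \cite{LZ21}, a piece of $x$ that is close to $y$ can be stored by reference to $y$. We cut $x$ into $g\approx R$ blocks, each of which fits in memory. This gives a shortest path problem with $g$ layers of $O(k)$ vertices and Monge weights. The difficulty is that we can hold only about $k/g$ of the distances in a layer.

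We separate the graph by paths that are shortest up to an additive error $\delta$. Shortest paths are classical separators in planar graphs, see \cite{Tho04}. Our key observation is that an \emph{approximately} shortest path has a small \emph{exact} interface: $2\delta$ vertices, which we call pivots, account for all the ways in which shortest paths need to cross it. A tree of $O(g^2)$ such paths, which we call a scaffold, cuts the graph into faces that are thin enough to be processed in one pass.

The faces depend on each other cyclically, so each must be visited many times. We visit them over dyadic intervals, much as in online multiplication \cite{FS74}, and pack all visits into $2g$ passes. Finally, we obtain the scaffold by scaling \cite{Gab85}. The exact solution at one precision gives a scaffold with $\delta=O(g\log k)$ for the next. This needs a rounding that preserves the Monge property.

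\subsection{Open Problems}
We do not determine the complexity for $R>k^{1/4}$, where the scaffold no longer fits in space $k/R$. A much stronger lower bound would be hard to prove. An oblivious branching program of length $T$ and width $2^S$ can be simulated nonuniformly with $\lceil T/S\rceil$ passes and space $O(S)$. Hence a nonuniform bound $RS\ge n^{1+\Omega(1)}$ would give a length lower bound of $n^{1+\Omega(1)}$ for such programs. It would also be interesting to make the algorithm run in polynomial time for all $k$.

\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$ and $z^+=\max(z,0)$. The number of occurrences of a symbol $c$ in $X$ is $\#_c(X)$. The substring $y[i:j]$ is empty if $j<i$. Logarithms are binary, space is measured in bits, and a \emph{word} has $O(\log n)$ bits. We use the standard fact that adding a common prefix or suffix of length $t$ preserves $\ed$ and increases $\lcs$ by $t$.

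\textbf{Alignments.} An alignment of $X$ and $Y$ is a non-crossing partial matching of their positions. Fix $\theta\in\{1,2\}$. A position of $Y$ is charged $0$ if it is matched to an equal symbol, $1$ if it is matched to a different symbol, and $\theta$ if it is unmatched. Positions of $X$ are not charged. Let $\cost(X,Y)$ be the least total charge. If $|X|=|Y|=n$, then both strings have the same number of unmatched positions, so
\[
\cost(X,Y)=\ed(X,Y)\ \text{ for }\theta=2,\qquad \cost(X,Y)=n-\lcs(X,Y)\ \text{ for }\theta=1.
\]
Cutting an alignment shows that
\begin{equation}\label{eq:split}
\cost(X,Y_1Y_2)=\min_{X=X_1X_2}\big(\cost(X_1,Y_1)+\cost(X_2,Y_2)\big),
\end{equation}
and likewise when the split of $X$ is fixed and that of $Y$ varies. Against a run $c^m$, one can match $\min(m,|X|)$ positions of which $\min(m,\#_c(X))$ carry the symbol $c$, and no more. Hence
\begin{equation}\label{eq:run}
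\cost(X,c^m)=(m-\#_c(X))^++(\theta-1)(m-|X|)^+.
\end{equation}

\textbf{Set Disjointness.} Alice holds $\alpha\in\{0,1\}^N$ and Bob holds $\beta\in\{0,1\}^N$. Their inputs \emph{intersect} if $\alpha_j=\beta_j=1$ for some $j$.

\begin{lemma}[\cite{KS92,Raz92}]\label{lem:dis}
Every randomized protocol that decides whether $\alpha$ and $\beta$ intersect, with error at most $1/3$ and any number of rounds, communicates $\Omega(N)$ bits.
\end{lemma}

\section{Lower Bounds for Edit Distance}
Given $\alpha,\beta\in\{0,1\}^N$, put
\[
A=(\alpha_1,1-\alpha_1,\dots,\alpha_N,1-\alpha_N),\qquad B=(1-\beta_1,\beta_1,\dots,1-\beta_N,\beta_N),
\]
and let $z=1^NAB\,1^N\in\{0,1\}^{6N}$. A \emph{window} consists of $2N$ consecutive entries of $z$. Let $\mu$ be the smallest sum of a window. Define
\[
x'=1\,0^{z_1}\,1\,0^{z_2}\cdots1\,0^{z_{6N}}\,1,\qquad y'=0^{2N}1^{2N+1}0^{2N}.
\]
The string $x'$ has $6N+1$ ones and $4N$ zeros.

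\begin{lemma}\label{lem:window}
The following hold.
\begin{enumerate}
\item $\mu=N-1$ if $\alpha$ and $\beta$ intersect, and $\mu=N$ otherwise.
\item For all $m\ge0$, every substring $w$ of $x'0^m$ satisfies $\#_0(w)+(2N+1-\#_1(w))^+\ge\mu$.
\item We can write $x'=w_1w_2w_3$ with $\#_1(w_2)=2N+1$, $\#_0(w_2)=\mu$, and $\#_0(w_t)\le2N\le|w_t|$ for $t=1,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift the window $A$ to the right by $t\le2N$ places. Its sum becomes $N+\sum_{i\le t}(B_i-A_i)$. This is $N$ for even $t$, and $N+1-\alpha_j-\beta_j$ for $t=2j-1$. Every other window arises from $A$ or $B$ by trading some entries for ones, so its sum is at least $N$. This proves item 1, and shows that $\mu$ is attained inside $AB$.

For item 2, let $j=\#_1(w)$. The case $j=0$ is clear. Otherwise $w$ contains the zeros of $j-1$ consecutive entries of $z$. After adding $(2N+1-j)^+$ neighboring entries, each at most $1$, these entries contain a window.

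For item 3, take a minimum window inside $AB$, and let $w_2$ run from the $1$ before its first entry to the $1$ after its last entry. Then $w_1$ begins with $(10)^N$, and its other zeros come from $A$, whose sum is $N$. The argument for $w_3$ is symmetric.
\end{proof}

We next make the lengths equal. The parameter $r$ will be used to adjust the threshold.

\begin{lemma}\label{lem:ed}
Let $r\ge0$ and $L=13N+1$. The strings $x=x'0^{L+r}$ and $y=y'0^L1^{4N+r}$ both have length $23N+2+r$, and $\ed(x,y)=8N+r+\mu$.
\end{lemma}

\begin{proof}
Take $\theta=2$. The runs of $y$ are $0^{2N}$, $1^{2N+1}$, $0^{2N+L}$ and $1^{4N+r}$. By \eqref{eq:split}, $\ed(x,y)$ is the least total cost of a split of $x$ into four pieces, one for each run. With the strings of Lemma~\ref{lem:window}(3), formula \eqref{eq:run} shows that the split $w_1,\,w_2,\,w_30^L,\,0^r$ costs
\[
(2N-\#_0(w_1))+0+(2N-\#_0(w_3))+(8N+r)=8N+r+\mu.
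\]

Now take any split $x=u_1u_2u_3u_4$. If $u_4$ consists only of zeros, the cost is at least
\[
(2N-\#_0(u_1))+(2N+1-\#_1(u_2))^++(2N+L-\#_0(u_3))+(8N+2r-\#_0(u_4)).
\]
Since $x$ has $4N+L+r$ zeros, this equals $8N+r+\#_0(u_2)+(2N+1-\#_1(u_2))^+$. By Lemma~\ref{lem:window}(2) it is at least $8N+r+\mu$.

If $u_4$ contains a one, then $u_3$ lies inside $x'$ and has at most $4N$ zeros. Also $u_4$ has at most $6N+1$ ones. These two pieces alone cost at least $(L-2N)+(r-2N-1)=9N+r\ge8N+r+\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ed}]
Let $N=\lfloor\min(k,n-k)/30\rfloor$ and $r=k-9N$. The strings in Lemma~\ref{lem:ed} have length $k+14N+2\le n$. Append ones to both until they have length $n$. Then $y$ has four runs and does not depend on $\alpha,\beta$. The distance is $k-1$ if the inputs intersect and $k$ otherwise.

Alice knows the prefix of $x$ that ends with the encoding of $A$, and this prefix has a fixed length. Bob knows the rest. They simulate an $R$-pass algorithm with space $S$ by exchanging its memory at most $2R$ times. Lemma~\ref{lem:dis} gives $RS=\Omega(N)$.
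\end{proof}

\section{Lower Bounds for LCS}
We use the same $x'$ and $y'$ with a different padding.

\begin{lemma}\label{lem:lcs}
Let $r\ge0$ and $L=|x'|=10N+1$. The strings $x=1^r0^L1^Lx'$ and $y=0^{r+4N+L}1^Ly'$ both have length $30N+3+r$, and $\lcs(x,y)=26N+3-\mu$.
\end{lemma}

\begin{proof}
Take $\theta=1$. As $x'$ has $4N$ zeros, a split $x'=u_1u_2u_3$ costs at least $\#_0(u_2)+(2N+1-\#_1(u_2))^+\ge\mu$ against the runs of $y'$. The split in Lemma~\ref{lem:window}(3) costs exactly $\mu$. Thus $\lcs(x',y')=|y'|-\mu=6N+1-\mu$.

It remains to show $\lcs(x,y)=2L+\lcs(x',y')$. The lower bound is clear. Let $w$ be a common subsequence with $|w|>2L$. It begins with $0$, since otherwise it would be a subsequence of $1^Ly'$. So $w$ is a subsequence of $0^L1^Lx'$. It has at most $L$ leading zeros, since otherwise it would be a subsequence of $0^Lx'$. So $w$ is also a subsequence of $0^L1^Ly'$, and $|w|\le2L+\lcs(x',y')$.
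\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lcs}]
Take $N$ as before and $r=n-k-5N+1$. Append $k-25N-4\ge0$ zeros to both strings of Lemma~\ref{lem:lcs}. They now have length $n$. Their $\lcs$ is $k$ if the inputs intersect and $k-1$ otherwise. The simulation is the same as for Theorem~\ref{thm:ed}.
\end{proof}

\section{Algorithms for Edit Distance and LCS}
We treat both problems at once by computing $d=\cost(x,y)$. We first recall the banded dynamic program \cite{Ukk85}, stored by differences as in \cite{MP80}.

\begin{lemma}\label{lem:onepass}
One pass and $O(k+\log n)$ bits suffice to compute $\min(d,k+1)$.
\end{lemma}

\begin{proof}
After $t$ symbols, keep the numbers $\min(k+1,\ed(x[1:t],y[1:j]))$ for all $j$. They equal $k+1$ when $|j-t|>k$, and neighbors differ by at most one, so they take $O(k)$ bits. The usual recurrence commutes with the truncation. For $\lcs$, do the same with the insertion--deletion distance, truncated at $2k+1$.
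\end{proof}

For the rest of this section, $g$ is a power of two with $2\le g\le k$, and
\[
K=9k,\qquad \lambda=2+\lceil\log(2k+1)\rceil,\qquad \delta=3g\lambda,\qquad s=\lceil K/g\rceil+g^2\delta.
\]
Every procedure below uses $O(s\log g+\log n)$ words. We assume $d\le k$ until the final proof.

\subsection{Reduction to a layered graph}
A \emph{phrase} is a single symbol or a substring of $y$. An optimal alignment matches all but at most $k$ symbols of each string to equal symbols. Hence $x$ is a concatenation of at most $3k+1$ phrases. Substrings of phrases are phrases, so the greedy parse has no more phrases than this. It can be computed online in $O(1)$ words: keep the current phrase as an interval of $y$, and search $y$ again when a symbol arrives.

Group the phrases into blocks $x=X_1\cdots X_g$, possibly empty, of at most $\lceil(3k+1)/g\rceil$ phrases each. A block takes $O(s)$ words. Let $t_i=|X_1\cdots X_i|$. Layer $0$ of our graph contains only the \emph{source} $0$. For $i\in[g]$, layer $i$ consists of the integers $v\in[0,n]$ with $|v-t_i|\le k$. Vertices of different layers are regarded as distinct. The edge from $u$ in layer $i-1$ to $v$ in layer $i$ has weight
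\[
W(u,v)=\cost(X_i,\,y[u+1:v]).
\]
The \emph{sink} is the vertex $n$ of layer $g$.

\begin{definition}
Weights are \emph{admissible} if, between any two consecutive layers, they are nonnegative integers, nonincreasing in $u$, nondecreasing in $v$, and satisfy the Monge inequality
\begin{equation}\label{eq:monge}
W(u,v)+W(u',v')\le W(u,v')+W(u',v)\qquad(u\le u',\ v\le v').
\end{equation}
\end{definition}

\begin{lemma}\label{lem:graph}
The weights $W$ are admissible, and each can be computed from its block in $O(\log^2n)$ bits. Every path from the source to the sink has weight at least $d$. If $d\le k$, then some such path has weight $d$, and all edge weights and all distances from the source are at most $K$.
\end{lemma}

\begin{proof}
Monotonicity follows by restricting alignments. So does \eqref{eq:monge} when $v\le u'$, because $y[u+1:v]$ and $y[u'+1:v']$ are then disjoint parts of $y[u+1:v']$. When $u'<v$ we use the usual crossing argument \cite{AALM90}. The optimal paths for $(u,v')$ and $(u',v)$ in the planar alignment grid share a vertex, and exchanging their tails gives \eqref{eq:monge}. To compute a weight, halve the block and try all splits of the substring of $y$ recursively, as in Savitch's theorem \cite{Sav70}.

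Given a path $0=p_0,p_1,\dots,p_g=n$, replace each $p_i$ by $\max_{j\le i}p_j$. Each substring of $y$ can only shrink, and the new substrings partition $y$. So the path has weight at least $d$.

Suppose $d\le k$. For $0<i<g$, let $p_i$ be the last position of $y$ matched to $X_1\cdots X_i$ in an optimal alignment, or $0$ if there is none. Each string has at most $k$ unmatched symbols, so $|p_i-t_i|\le k$. This gives a path of weight $d$. Every vertex of layer $i$ is within $2k$ of $p_i$, and moving an end of an edge by one changes its weight by at most $2$. Thus weights are at most $9k$ and distances are at most $5k$.
\end{proof}

Rounding each weight separately would destroy \eqref{eq:monge}. The next lemma avoids this at the price of a logarithmic error.

\begin{lemma}\label{lem:round}
For every integer $1\le\eta\le2K$ there are admissible weights $W^\eta$ with $W/\eta-\lambda\le W^\eta\le W/\eta$, where $W^1=W$. Each can be computed from its block in $O(\log^2n)$ bits.
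\end{lemma}

\begin{proof}
Fix two consecutive layers and let $M=W/\eta$. For rows $u<u'$, the difference $\Delta_{u,u'}(v)=M(u,v)-M(u',v)$ is nonnegative and nondecreasing in $v$. Conversely, an integer matrix is admissible if its last row and the differences of its consecutive rows are nonnegative and nondecreasing.

We build $W^\eta$ by bisection. For the first row $u_0$ and the last row $u_1$, set
\[
W^\eta(u_1,v)=\lfloor M(u_1,v)\rfloor,\qquad W^\eta(u_0,v)=W^\eta(u_1,v)+\lfloor M(u_0,v)-M(u_1,v)\rfloor.
\]
Suppose rows $u<u'$ are defined, and their difference $\hat\Delta(v)=W^\eta(u,v)-W^\eta(u',v)$ is nonnegative and nondecreasing. Let $c$ be the middle row between them. For $z\ge0$ define
\[
f(z)=\min\Big\{z,\ \min_v\big(\Delta_{c,u'}(v)+(z-\Delta_{u,u'}(v))^+\big)\Big\}.
\]
This function is nondecreasing and $1$-Lipschitz, with $f(0)=0$. Since $\Delta_{u,u'}=\Delta_{u,c}+\Delta_{c,u'}$ and both summands are nonnegative and nondecreasing, we have $f(\Delta_{u,u'}(v))=\Delta_{c,u'}(v)$ for all $v$. Set
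\[
W^\eta(c,v)=W^\eta(u',v)+\lfloor f(\hat\Delta(v))\rfloor.
\]
On integers $z\ge0$, both $\lfloor f(z)\rfloor$ and $z-\lfloor f(z)\rfloor$ are nonnegative and nondecreasing. So the two new row differences have the required property, and the final matrix is admissible.

Fix $v$ and let $E(u)=M(u,v)-W^\eta(u,v)$. Then $E(u_0),E(u_1)\in[0,2)$. The number $f(\Delta_{u,u'}(v))-f(\hat\Delta(v))$ lies between $0$ and $E(u)-E(u')$. Hence $E(c)$ is a convex combination of $E(u)$ and $E(u')$, plus a number in $[0,1)$. There are at most $\lambda-2$ levels of bisection, so $0\le E\le\lambda$. For $\eta=1$ no floor has any effect. To compute an entry, follow the bisection towards its row, keeping only the entries of the two current rows in column $v$.
\end{proof}

\subsection{Scaffolds and pivots}
We now fix $\eta$ and write $W$ for $W^\eta$. Let $F(v)\le K$ be the distance from the source to $v$ under these weights. It is nondecreasing within each layer.

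A tree in the layered graph, rooted at the source, is \emph{planar} if its parent map $\pi$ is nondecreasing on each layer. Let $T$ be a planar tree that contains the first and last vertex of every layer. For $v\in T$, let $\ell(v)$ be the weight of the path to $v$ in $T$.

A \emph{gap} is a nonempty open interval $(q,q')$ of vertices between two consecutive vertices $q,q'$ of $T$ in one layer. Its \emph{home} is the interval $[\pi(q),\pi(q')]$ of the previous layer. Link each gap to all gaps inside its home, and call the connected components \emph{faces}. A gap lies in at most one home. Thus each face is a tree of gaps, with a single gap in its last layer.

\begin{definition}
Such a tree $T$ is a \emph{scaffold} if
\begin{itemize}
\item[(S1)] it has at most $12g^2$ leaves;
\item[(S2)] $\ell(v)\le F(v)+\delta$ for all $v\in T$;
\item[(S3)] $F(q')-F(q)\le3s$ for every gap $(q,q')$;
\item[(S4)] every face has at most two gaps in each layer.
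\end{itemize}
\end{definition}

Assume that a scaffold $T$ is in memory. It takes $O(g^3)=O(s)$ words, and one pass computes all values $\ell(v)$.

We use $T$ to break ties between shortest paths. Let $H(v)$ be the home of the gap containing $v$, or $\{\pi(v)\}$ if $v\in T$. Call $u$ an \emph{optimal predecessor} of $v$ if $F(u)+W(u,v)=F(v)$. The \emph{canonical parent} $\pi^*(v)$ is the optimal predecessor nearest to $H(v)$, with ties going to the larger vertex. The resulting shortest paths are called \emph{canonical}.

\begin{lemma}\label{lem:planar}
The map $\pi^*$ is nondecreasing on each layer.
\end{lemma}

\begin{proof}
The distance from $u$ to $H(v)$ is $h(u,v)=(\min H(v)-u)^++(u-\max H(v))^+$. Both ends of $H(v)$ are nondecreasing in $v$, so $h$ satisfies the Monge inequality. Suppose $v<v'$ and $u=\pi^*(v')<u'=\pi^*(v)$. By \eqref{eq:monge}, both $u$ and $u'$ are optimal predecessors of both $v$ and $v'$. The choice of parents gives $h(u',v)\le h(u,v)$ and $h(u,v')<h(u',v')$. Their sum contradicts the Monge inequality for $h$.
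\end{proof}

A vertex $u$ is a \emph{pivot} if $u\in T$, or if $u=\pi^*(v)\notin H(v)$ for some $v$. We show that a small table catches all pivots.

A \emph{state} is a pair $(u,a)$ with an integer $a\ge F(u)$. It is \emph{exact} if $a=F(u)$. Each slot of the table holds the best state \emph{offered} to it so far, and there are two kinds of slots.
\begin{itemize}
\item Each $u\in T$ has a slot for states $(u,a)$. It prefers smaller $a$.
\item Each root-to-leaf path $P=(p_0,\dots,p_j)$ of $T$ and each $\gamma\in[\delta]$ have two slots, one for each side of $P$. They accept states $(u,a)$ in a layer $i<j$, with $u<p_i$ and $u>p_i$ respectively, such that
\[
a+W(u,p_{i+1})=\ell(p_{i+1})-\gamma.
\]
They prefer the earlier layer, and within a layer the vertex nearer to $P$.
\end{itemize}
Two different states never tie for a slot. The table has $O(g^2\delta)=O(s)$ slots, and initially holds only the exact state of the source.

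\begin{lemma}\label{lem:pivot}
Once the exact state of a pivot is offered to the table, it stays in the table.
\end{lemma}

\begin{proof}
This is clear for vertices of $T$. Let $u=\pi^*(v)\notin H(v)$ be in layer $i$. We treat the case $u<\min H(v)$, as the other is symmetric. Let $q$ be the largest vertex of $T$ in layer $i+1$ with $q\le v$. Choose a root-to-leaf path $P$ with $p_{i+1}=q$, so that $p_i=\min H(v)$. We claim that
\begin{equation}\label{eq:record}
F(u)+W(u,q)<F(u')+W(u',q)\qquad\text{whenever }u<u'\le p_i.
\end{equation}
Indeed, \eqref{eq:monge} gives $W(u',v)-W(u,v)\le W(u',q)-W(u,q)$. If \eqref{eq:record} failed, then $u'$ would be an optimal predecessor of $v$ nearer to $H(v)$ than $u$.

Let $\gamma=\ell(q)-F(u)-W(u,q)$. Taking $u'=p_i$ in \eqref{eq:record} shows $\gamma\ge1$, and (S2) shows $\gamma\le\delta$. So $(u,F(u))$ is accepted by a slot of $(P,\gamma)$. A competitor in the same layer and nearer to $P$ would violate \eqref{eq:record}. A competitor in a layer $i'<i$ would give $F(p_{i'+1})\le\ell(p_{i'+1})-\gamma$. Continuing along $P$, we would get
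\[
F(p_i)+W(p_i,q)\le\ell(q)-\gamma=F(u)+W(u,q),
\]
which also violates \eqref{eq:record}. Thus no state is preferred to $(u,F(u))$ in this slot.
\end{proof}

\subsection{Finding the pivots}
We index the dynamic program by values rather than positions, as in \cite{HS77,SS13}. An \emph{entry} is a pair $(\Gamma,a)$, where $\Gamma=(q,q')$ is a gap and $a\in[0,K]$ is an integer with $\ell(q)-\delta\le a\le\ell(q')$. By (S2), each $v\in\Gamma$ has an entry $(\Gamma,F(v))$, and the values of all entries of $\Gamma$ lie in $[F(q)-\delta,F(q')+\delta]$. A layer has at most $12g^2$ gaps, and their intervals $[F(q),F(q'))$ are disjoint. With (S3) and (S4) this gives two bounds.
\begin{itemize}
\item[(E1)] A face has at most $8s$ entries in any layer.
\item[(E2)] For any interval $I$ of integers, a layer has at most $|I|+36s$ entries with values in $I$.
\end{itemize}

Each pass has a set of \emph{active} entries. It treats the layers $i=1,\dots,g$ in order, holding $X_i$ and, if $i<g$, $X_{i+1}$. A state of layer $i-1$ is \emph{available} if it is in the table or was kept in the previous step. For $v$ in layer $i$, let
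\[
D(v)=\min\{a+W(u,v):(u,a)\text{ is available}\}.
\]
These numbers are recomputed on demand. The pass offers $(v,D(v))$ to the table for every $v$ with $D(v)<\infty$. Such offers never evict a state of an earlier layer. For each active entry $(\Gamma,a)$ of layer $i$, it also \emph{keeps} the state $(v,a)$, where $v$ is the largest vertex of $\Gamma$ with $D(v)\le a$, if there is one. By induction $D\ge F$, so all these pairs are indeed states.

For a vertex $v$ other than the source, let $v_0,v_1,\dots,v_r=v$ be the end of its canonical path, where $v_0$ is the last pivot strictly before $v$. We call $v_1,\dots,v_r$ the \emph{segment} of $v$.

\begin{lemma}\label{lem:segment}
If $r\ge2$, the segment lies in one face. Suppose a pass starts with the exact state of $v_0$ in the table, and the entries of $v_1,\dots,v_{r-1}$ are active. Then for each $t\in[r]$, the exact state of $v_{t-1}$ is available and $D(v_t)=F(v_t)$.
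\end{lemma}

\begin{proof}
Let $1\le t<r$. As $v_t$ is not a pivot, it lies in a gap $\Gamma\subseteq H(v_{t+1})$. So $v_{t+1}\notin T$, and its gap is linked to $\Gamma$. Moreover, $v_t$ is the largest vertex of $\Gamma$ with distance at most $F(v_t)$. A larger one would also be an optimal predecessor of $v_{t+1}$, since $W(u,v)$ is nonincreasing in $u$, and it would win the tie.

Consequently, if $D(v_t)=F(v_t)$, the entry $(\Gamma,F(v_t))$ keeps the exact state of $v_t$. Then $D(v_{t+1})=F(v_{t+1})$. The lemma follows by induction, starting from $v_0$.
\end{proof}

It remains to choose the active entries. A \emph{job} is a set of entries of one face, together with an interval $J\subseteq[2g]$. Assigning it to a pass $\tau\in J$ makes its entries active in that pass.

\begin{lemma}\label{lem:balance}
Consider $O(s)$ jobs. Suppose that, when each is assigned to a uniformly random pass of its interval, every layer in every pass has $O(s\log g)$ active entries in expectation, counted with multiplicity. Then we can deterministically find an assignment in which all these counts are $O(s\log g)$.
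\end{lemma}

\begin{proof}
Let $8s\,\omega_{j,i}$ be the number of entries of job $j$ in layer $i$. By (E1), $\omega_{j,i}\in[0,1]$. Choose the passes $\tau_j$ independently, and put
\[
Z=\sum_{\tau\in[2g]}\sum_{i\in[g]}\prod_j\big(1+\omega_{j,i}\mathbf 1[\tau_j=\tau]\big).
\]
By independence and $1+z\le e^z$, we have $\mathbb EZ\le g^{O(1)}$. Fix the $\tau_j$ one at a time without increasing the conditional expectation. This needs exact arithmetic on numbers of $O(s)$ words. Since $2^\omega\le1+\omega$ on $[0,1]$, every count is at most $8s\log Z=O(s\log g)$.
\end{proof}

\begin{lemma}\label{lem:find}
Given a scaffold, $2g$ passes put the exact states of all pivots in the table.
\end{lemma}

\begin{proof}
The \emph{time} of an entry with value $a$ in layer $i$ is $i+\lfloor a/s\rfloor\in[2g]$. Similarly, the time of a vertex $v$ in layer $i$ is $\varphi(v)=i+\lfloor F(v)/s\rfloor$. Time strictly increases along canonical paths.

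For a dyadic interval $J\subseteq[2g]$, let $J^+$ be $J$ extended by $2|J|$ on both sides. For each face and each $J$, create a job with interval $J$ that consists of the entries of the face with times in $J^+$. Discard empty jobs. The entries of a gap have $O(1)$ different times, so there are $O(g^3\log g)=O(s)$ jobs. By (E2), the jobs with a given $J$ have at most $5|J|s+36s$ entries in any layer. Each pass lies in $O(\log g)$ dyadic intervals. So Lemma~\ref{lem:balance} applies, and we run passes $1,\dots,2g$ with the assignment it gives.

We prove by induction on $\varphi(v)$ that the exact state of each pivot $v$ is in the table after pass $\varphi(v)$. This holds for the source. Otherwise let $v_1,\dots,v_r$ be the segment of $v$, and let $I=[\varphi(v_1),\varphi(v)]$. By induction, the exact state of $v_0$ is in the table before every pass in $I$. If $r=1$, each of these passes offers the exact state of $v$.

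If $r\ge2$, let $J$ be a longest dyadic interval inside $I$. Then $I\subseteq J^+$. Otherwise $I$ would contain three consecutive dyadic intervals of length $|J|$, and two of them would form a longer one. So the job for $J$ and the face of the segment contains all entries of the segment, and it runs in a pass $\tau\in I$. By Lemma~\ref{lem:segment}, that pass offers the exact state of $v$. In both cases Lemma~\ref{lem:pivot} completes the induction.
\end{proof}

\subsection{Building the next scaffold}
We now freeze the table. It gives access to the whole canonical tree, in the following sense.

\begin{lemma}\label{lem:sweep}
Let $\psi(v)$ be a one-word integer computed from $v$, its layer and $F(v)$. Let $\Psi(v)$ be the sum of $\psi$ over the canonical path to $v$. In $2g$ passes we can enumerate all vertices $v$, in some order, together with $F(v)$, $\pi^*(v)$ and $\Psi(v)$.
\end{lemma}

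\begin{proof}
Make one job for each face, with all its entries and the interval $[g]$. By (E2) a layer has $O(gs)$ entries, so Lemma~\ref{lem:balance} applies. We report each vertex outside $T$ in the pass of its face, and the vertices of $T$ in the first pass.

By Lemma~\ref{lem:segment}, in the pass that reports $v$ we have $D(v)=F(v)$, and the exact state of $\pi^*(v)$ is available. Every available state that attains $D(v)$ belongs to an optimal predecessor. Applying the tie-breaking rule to these states therefore identifies $\pi^*(v)$.

Label $v$ with the last vertex strictly before it on its canonical path that occurs in the table, and with the sum of $\psi$ after that vertex. If $\pi^*(v)$ occurs in the table, the label is immediate. Otherwise $\pi^*(v)$ is a kept vertex of the same face, and we store labels with kept states. In $g$ passes we record the labels of all table vertices. Adding them up in order of layers gives $\Psi$ on the table. Repeating the $g$ passes gives $\Psi$ everywhere.
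\end{proof}

\begin{lemma}\label{lem:next}
Let $\eta$ be even. From a scaffold for $W^\eta$ we can compute a scaffold for $W^{\eta/2}$ in $O(g\log g)$ passes.
\end{lemma}

\begin{proof}
We first describe the new tree, then check its properties, and finally compute it.

\subparagraph*{The tree.}
A \emph{slit} is a pair $\{v,v+1\}$ of adjacent vertices in a layer. Its \emph{children} are the slits inside $[\pi^*(v),\pi^*(v+1)]$ in the previous layer. By Lemma~\ref{lem:planar} the slits form a forest, and the descendants of $\{v,v+1\}$ are the slits between the canonical paths to $v$ and $v+1$.

Let $\kappa(v)=\lfloor F(v)/s\rfloor\in[0,g]$. A slit is \emph{primary} if $\kappa(v)<\kappa(v+1)$. There are at most $g^2$ primary slits. A slit is \emph{loaded} if it is primary or has a primary descendant. We \emph{mark} a loaded slit if it is primary, is a root, has at least two loaded children, or has a loaded sibling. The loaded slits form a forest with at most $g^2$ leaves, so at most $5g^2$ slits are marked.

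Let $T'$ be the union of the canonical paths to both ends of every marked slit, and to the first and last vertex of every layer. It is planar and satisfies (S1). Below, gaps and homes refer to $T'$, and the slits of a gap $(q,q')$ are those inside $[q,q']$. None of them is marked, because each has an end outside $T'$.

\subparagraph*{Properties (S2) and (S3).}
Let $F'$ be the distances under $W^{\eta/2}$, and let $\ell'$ be the path weights in $T'$ under $W^{\eta/2}$. Lemma~\ref{lem:round} gives $-\lambda\le W^{\eta/2}-2W^\eta\le2\lambda$. Hence
\[
2F(v)-g\lambda\le F'(v)\le\ell'(v)\le2F(v)+2g\lambda\qquad(v\in T'),
\]
which proves (S2). A gap $(q,q')$ has no primary slit, so $F(q')-F(q)<s$. Thus $F'(q')-F'(q)\le2s+\delta\le3s$.

\subparagraph*{Property (S4).}
We first show that a gap has at most one loaded slit. Let $e\ne e'$ be loaded slits in one layer. Replace both by their parents for as long as both parents exist and differ. At the end we have two distinct loaded slits, and either one is a root or they are siblings. So one of them is marked. The canonical path to its end that faces the other slit lies in $T'$ and passes between $e$ and $e'$. Hence $e$ and $e'$ are not slits of the same gap.

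Now take a gap $\Gamma$. The slits in its home are the children of its slits. Since its slits are unmarked, the home contains at most one loaded slit, and none if $\Gamma$ has none. By planarity, a vertex of $T'$ strictly inside the home has no child in $T'$. It is therefore an end of a marked slit in the home.

It follows that either the home contains at most one gap, or its only loaded slit is marked and it contains two gaps without loaded slits. Going backwards from such a gap we never meet a loaded slit again. Thus a face, followed backwards from its last gap, branches at most once, and then into two. This proves (S4).

\subparagraph*{Computation.}
Apply Lemma~\ref{lem:find}, and then Lemma~\ref{lem:sweep} with $\psi=\kappa$. The sum $\Psi\in[0,g^2]$ is nondecreasing on each layer, and $\{v,v+1\}$ is loaded exactly when $\Psi(v)<\Psi(v+1)$. For each layer and each value of $\Psi$, record the first and last vertex with that value, along with their distances and canonical parents. These $O(g^3)$ words determine the forest of loaded slits and all marks.

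We recover the paths by halving, as in \cite{Hir75}. For $j=\log g,\dots,1,0$, suppose that on each path we know the last vertex and the vertices in layers divisible by $2^{j+1}$. This is true at the start. Apply Lemma~\ref{lem:sweep} with $\psi(v)=v$ in layers divisible by $2^j$ and $\psi(v)=0$ elsewhere, and record $\Psi$ at the known vertices. Between two consecutive known vertices of a path, at most one layer is divisible by $2^j$. The difference of their $\Psi$ values reveals the vertex in that layer. After $j=0$ we know $T'$.
\end{proof}

\subsection{The full algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Start with the smallest power of two $\eta>K$. By Lemmas~\ref{lem:graph} and~\ref{lem:round}, all weights $W^\eta$ are zero. Making the first and last vertex of each layer children of the first vertex of the previous layer then gives a scaffold. Apply Lemma~\ref{lem:next} until $\eta=1$, and then apply Lemma~\ref{lem:find}. The sink belongs to the scaffold, so its slot now contains $d$.

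To remove the assumption $d\le k$, output $k+1$ if any step fails or exceeds its resource bounds, or if the final value exceeds $k$. In the last phase the weights are the original ones, and $D\ge F$ holds whatever tree is used. By Lemma~\ref{lem:graph}, the final value is never smaller than $d$. So the output is also correct when $d>k$.

For an absolute constant $C$, the algorithm makes at most $Cg\log^2k$ passes. Its space is
\[
O\big((k/g+g^3\log k)\log g\log n+\log^2n\big).
\]
Let $g$ be the largest power of two not exceeding $\min\{R/(C\log^2k),\,k^{1/4}\}$. The space is then $\tilde O(k/R+k^{3/4})$. If there is no such $g\ge2$, then $k=O(1)$ or $R=O(\log^2k)$, and Lemma~\ref{lem:onepass} gives the bound.

The running time is polynomial apart from the evaluation of the original weights, each of which takes time $n^{O(\log n)}$. If $k=\Omega(n)$, we instead use blocks of at most $\lceil n/g\rceil=O(s)$ symbols. The usual dynamic program then evaluates a weight in polynomial time and $O(s)$ words.
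\end{proof}

\end{document}
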